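\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rT}{\mathrm{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the instability theorem\\ for nonlinear fractional differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cong, Doan, Siegmund and Tuan showed that an equilibrium of a Caputo system of order $\alpha\in(0,1)$ is unstable whenever its linearization has an eigenvalue $\lambda\neq0$ with $|\arg(\lambda)|<\frac{\alpha\pi}{2}$. We give a short proof of this theorem, with no restriction on the remaining eigenvalues. We take the Laplace transform of the equation, evaluate it at the point $\lambda^{1/\alpha}$, and apply Plancherel's identity on a vertical line to the left of that point. No Mittag-Leffler functions, Jordan form or Lyapunov--Perron operator are needed.
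\end{abstract}

\section{Introduction}

Linearization is the usual first test for the stability of an equilibrium, for fractional equations as well as for ordinary ones. The spectral criterion for linear Caputo systems goes back to Matignon \cite{Matignon}, and asymptotic stability was shown to pass from the linearization to the nonlinear system in \cite{CDST16}. This note concerns the corresponding statement about instability.

Fix $\alpha\in(0,1)$ and $A\in\R^{d\times d}$, and consider
\begin{equation}\label{system}
{}^{C\!}D_{0+}^\alpha x(t)=Ax(t)+f(x(t)),\qquad t\ge0.
\end{equation}
The map $f:\R^d\to\R^d$ is Lipschitz continuous near the origin and satisfies
\begin{equation}\label{small}
f(0)=0,\qquad
\ell_f(r):=\sup_{\substack{\|x\|,\|y\|\le r\\ x\ne y}}\frac{\|f(x)-f(y)\|}{\|x-y\|}\longrightarrow0\quad\text{as }r\to0.
\end{equation}
Cong, Doan, Siegmund and Tuan \cite{CDST17} proved that the trivial solution of \eqref{system} is unstable if $A$ has an eigenvalue in
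\[
\Lambda_\alpha^u:=\Big\{z\in\C\setminus\{0\}:|\arg(z)|<\frac{\alpha\pi}{2}\Big\}.
\]
This settled the instability half of a conjecture of Audounet, Matignon and Montseny \cite{AMM}. The proof in \cite{CDST17} puts $A$ into a rescaled Jordan form and uses the asymptotics of Mittag-Leffler functions to show that a Lyapunov--Perron operator contracts a weighted supremum norm. A statement for orders $0<\alpha<2$, which also uses the Jordan form, appears in \cite{GD}. More recently, Ahmad, Cygan and Karch \cite{ACK} obtained a linearization principle in Banach spaces. Their approach to instability rests on Mittag-Leffler asymptotics and on growth bounds for resolvent families in terms of a dominant eigenvalue.

The proof given here never solves the linear system. If the trivial solution were stable, nearby solutions would be bounded, so their Laplace transforms would exist on the whole right half-plane. An eigenvalue $\lambda\in\Lambda_\alpha^u$ gives a point $\lambda^{1/\alpha}$ of this half-plane. At that point, the transformed equation bounds a suitably chosen initial value by the nonlinear term. On a vertical line further left, it bounds the solution by the initial value and the nonlinear term. The solution is thus controlled by the nonlinear term alone, which \eqref{small} allows only for the zero solution.

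Two ideas are borrowed. The plan of showing that a small bounded solution with a suitable initial value vanishes in an exponentially weighted norm is that of \cite{CDST17}. Estimating in $L^2$ through the frequency domain is a classical method for feedback systems, including their instability \cite{Willems,TB}, and was used with exponential weights for inertial manifolds by Miklav\v{c}i\v{c} \cite{Miklavcic}. Our contribution is to observe that this method reduces the theorem to two short estimates. Remark~\ref{comparison} compares the proofs in more detail.

Section 2 recalls the definitions and two textbook formulas for the Laplace transform. Section 3 contains the theorem and its proof.

We use the following notation. The Euclidean norm on $\C^d$ and the induced matrix norm are written $\|\cdot\|$, and $\sigma(A)$ is the set of eigenvalues of $A$. We put $\C_+:=\{s\in\C:\re s>0\}$ and take principal values of all powers. The space of bounded continuous functions $[0,\infty)\to\R^d$ is denoted by $C_\infty$. For $w>0$ we equip it with the weighted $L^2$ norm
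\[
\|u\|_w:=\Big(\int_0^\infty e^{-2wt}\|u(t)\|^2\,dt\Big)^{1/2},
\]
which is finite for every $u\in C_\infty$.

\section{Preliminaries}

\subsection{Fractional differential equations}

For a continuous function $u$, the Riemann--Liouville integral is
\[
(I_{0+}^\alpha u)(t):=\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}u(\tau)\,d\tau .
\]
The Caputo derivative is ${}^{C\!}D_{0+}^\alpha u:=\frac{d}{dt}I_{0+}^{1-\alpha}(u-u(0))$, which equals $I_{0+}^{1-\alpha}u'$ when $u$ is of class $C^1$. We use the initial value problem in its standard equivalent integral form \cite[Lemma 6.2]{Diethelm}: a solution of \eqref{system} with $x(0)=x_0$ is a continuous function satisfying
\begin{equation}\label{volterra}
x=x_0+I_{0+}^\alpha\big(Ax+f\circ x\big).
\end{equation}

\begin{definition}
We call the trivial solution of \eqref{system} \emph{stable} if to each $\eps>0$ there corresponds a $\delta>0$ such that the solution starting at any $x_0\in\R^d$ with $\|x_0\|<\delta$ exists on $[0,\infty)$ and satisfies $\|x(t)\|\le\eps$ there. Otherwise we call it \emph{unstable}.
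\end{definition}

\subsection{Laplace transform}

Write $\widehat u(s):=\int_0^\infty e^{-st}u(t)\,dt$. For $u\in C_\infty$ this integral converges absolutely at every $s\in\C_+$.

\begin{lemma}
Let $u\in C_\infty$, $s\in\C_+$ and $w>0$. Then
\begin{align}
\widehat{I_{0+}^\alpha u}(s)&=s^{-\alpha}\,\widehat u(s),\label{rule}\\
\|u\|_w^2&=\frac1{2\pi}\int_{-\infty}^\infty\|\widehat u(w+iy)\|^2\,dy.\label{plancherel}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{rule} follows from Fubini's theorem and Euler's integral $\int_0^\infty e^{-st}t^{\alpha-1}\,dt=\Gamma(\alpha)s^{-\alpha}$. Formula \eqref{plancherel} is Plancherel's identity \cite[Theorem 9.13]{Rudin} for the function $e^{-wt}u(t)$, extended by zero to $t<0$. This function lies in $L^1\cap L^2$, and its Fourier transform is $y\mapsto\widehat u(w+iy)$.
\end{proof}

\section{Instability of the Trivial Solution}

The following is the main theorem of \cite{CDST17}.

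\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and $A\in\R^{d\times d}$, and let $f:\R^d\to\R^d$ be Lipschitz continuous near the origin and satisfy \eqref{small}. If $\sigma(A)\cap\Lambda_\alpha^u\ne\emptyset$, then the trivial solution of \eqref{system} is unstable.
\end{theorem}

We first choose a direction for the initial value and a weight $w$, both independent of $f$. The theorem will then follow from one linear estimate.

\medskip
\noindent{\bf Choice of the direction and the weight}
\smallskip

Take $\lambda\in\sigma(A)\cap\Lambda_\alpha^u$ and put $\mu:=\lambda^{1/\alpha}$. Then $\mu\in\C_+$ and $\mu^\alpha=\lambda$. Let $v\in\C^d\setminus\{0\}$ satisfy $v^\rT A=\lambda v^\rT$. After scaling $v$, we have $v^\rT b=1$ for some standard basis vector $b$ of $\R^d$.

For $s\in\C_+$ set
\[
\Delta(s):=\id-s^{-\alpha}A,\qquad\text{so that}\qquad v^\rT\Delta(\mu)=0.
\]
The matrix $\Delta(s)$ is singular only if $s^\alpha\in\sigma(A)$. Since $s\mapsto s^\alpha$ is injective on $\C_+$, this happens at no more than $d$ points. Fix $w$ with $0<2w\le\re\mu$ such that the line $\re s=w$ misses them. On this line $\Delta(s)^{-1}$ is continuous and tends to $\id$ as $|s|\to\infty$. Hence
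\[
M:=\sup_{\re s=w}\|\Delta(s)^{-1}\|<\infty .
\]

\medskip
\noindent{\bf An estimate for bounded solutions}

\begin{proposition}\label{estimate}
There is a constant $K>0$ such that, whenever $x,g\in C_\infty$ and $c\in\R$ satisfy $x=cb+I_{0+}^\alpha(Ax+g)$, we have
\[
\|x\|_w\le K\|g\|_w .
\]
\end{proposition}

\begin{proof}
Since $x$ and $g$ are bounded, \eqref{rule} gives
\begin{equation}\label{transformed}
\Delta(s)\,\widehat x(s)=s^{-1}cb+s^{-\alpha}\,\widehat g(s)\qquad\text{for all }s\in\C_+ .
\end{equation}

First put $s=\mu$ and multiply by $v^\rT$. The left-hand side vanishes, so
\begin{equation}\label{initial}
c=-\mu^{1-\alpha}\,v^\rT\widehat g(\mu).
\end{equation}
By $\re\mu\ge2w$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|c|\le|\mu|^{1-\alpha}\|v\|\int_0^\infty e^{-2wt}\|g(t)\|\,dt
\le\frac{|\mu|^{1-\alpha}\|v\|}{\sqrt{2w}}\,\|g\|_w .
\end{equation}

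Next let $\re s=w$. Then $|s|\ge w$, and \eqref{transformed} yields
\[
\|\widehat x(s)\|\le M\big(\|s^{-1}cb\|+w^{-\alpha}\|\widehat g(s)\|\big).
\]
Here $s^{-1}cb$ is the transform of the constant function $cb$, for which $\|cb\|_w=|c|/\sqrt{2w}$. Taking $L^2$ norms along the line and using \eqref{plancherel}, we obtain
\begin{equation}\label{line}
\|x\|_w\le M\Big(\frac{|c|}{\sqrt{2w}}+w^{-\alpha}\|g\|_w\Big).
\end{equation}
Inserting \eqref{point} into \eqref{line} proves the claim with
\[
K:=M\Big(\frac{|\mu|^{1-\alpha}\|v\|}{2w}+w^{-\alpha}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{small} there is an $\eps>0$ with $K\ell_f(\eps)\le\frac12$. Suppose that the trivial solution is stable. Then, for some $c>0$, the solution $x$ with $x(0)=cb$ exists on $[0,\infty)$ and satisfies $\|x(t)\|\le\eps$ for all $t$. The function $g:=f\circ x$ is continuous and $\|g(t)\|\le\ell_f(\eps)\|x(t)\|$, so $x,g\in C_\infty$. By \eqref{volterra} and Proposition~\ref{estimate},
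\[
\|x\|_w\le K\|g\|_w\le\tfrac12\|x\|_w<\infty .
\]
Thus $\|x\|_w=0$. This is impossible, because $x$ is continuous and $x(0)\ne0$.
\end{proof}

\begin{remark}
(i) The Lipschitz condition served only to make $g$ continuous and small compared with $x$. Suppose instead that $f=f(t,x)$ is continuous and that $\|f(t,x)\|\le\eta\|x\|$ for $t\ge0$ and $\|x\|\le\eps$, where $\eta<1/K$. The same proof shows that no solution starting at $cb$ with $c\neq0$ remains in the ball $\|x\|\le\eps$ for all $t\ge0$. Nothing changes if $A$, $f$ and $x$ are complex. In particular, the scalar case with $f'(0)\in\Lambda_\alpha^u$, conjectured in \cite{AMM}, is included.

(ii) The argument also applies when the $k$th equation has its own order $\alpha_k\in(0,1)$; see \cite{DH} for such systems. The spectral hypothesis is then that $\det(\diag(s^{\alpha_1},\dots,s^{\alpha_d})-A)$ has a zero $\mu\in\C_+$. Put
\[
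S(s):=\diag(s^{-\alpha_1},\dots,s^{-\alpha_d}),\qquad \Delta(s):=\id-S(s)A,
\]
and choose $v$ and $b$ with $v^\rT\Delta(\mu)=0$ and $v^\rT b=1$. The function $\det\Delta$ is holomorphic on $\C_+$ and tends to $1$ at infinity. Its zeros are therefore countable, and $w$ can be chosen as before. Equation \eqref{transformed} holds with $S(s)$ in place of $s^{-\alpha}$. Instability follows in the same way, with $|\mu|^{1-\alpha}$ and $w^{-\alpha}$ replaced by $\max_k|\mu|^{1-\alpha_k}$ and $\max_k w^{-\alpha_k}$.
\end{remark}

\begin{remark}[Comparison with \cite{CDST17} and \cite{ACK}]\label{comparison}
Identity \eqref{initial} occurs, in Jordan coordinates, in \cite{CDST17}. There it is derived from the variation of constants formula and three lemmas on Mittag-Leffler functions: an asymptotic expansion, bounds for two integrals, and a limit relation. Here it is the value of \eqref{transformed} at one point.

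Likewise, \eqref{line} replaces the construction and estimation of the Lyapunov--Perron operator. Jordan blocks, the eigenvalue $0$ and eigenvalues on the rays $|\arg(z)|=\frac{\alpha\pi}{2}$ need no separate treatment, because we use only the invertibility of $\Delta$ on one line. The initial value $cb$ is real, so the passage from $\C^d$ back to $\R^d$, which \cite{CDST17} omits, does not arise.

In contrast to \cite{ACK}, we need no bounds on the solution operators of the linear system, and $\lambda$ need not be dominant. That paper also treats equations in Banach spaces, which are not considered here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACK}
S.~Ahmad, S.~Cygan and G.~Karch,
Tools for stability analysis of fractional reaction diffusion systems,
arXiv:2507.02094 (2025).

\bibitem{AMM}
J.~Audounet, D.~Matignon and G.~Montseny,
Semi-linear diffusive representations for nonlinear fractional differential systems,
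in \emph{Nonlinear Control in the Year 2000}, Vol.~1, Springer, 2001, 73--82.

\bibitem{CDST16}
N.D.~Cong, T.S.~Doan, S.~Siegmund and H.T.~Tuan,
Linearized asymptotic stability for fractional differential equations,
\emph{Electron. J. Qual. Theory Differ. Equ.} (2016), No.~39, 1--13.

\bibitem{CDST17}
N.D.~Cong, T.S.~Doan, S.~Siegmund and H.T.~Tuan,
An instability theorem for nonlinear fractional differential systems,
\emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{22} (2017), 3079--3090; arXiv:1603.07904.

\bibitem{Diethelm}
K.~Diethelm,
\emph{The Analysis of Fractional Differential Equations},
Lecture Notes in Mathematics 2004, Springer, 2010.

\bibitem{DH}
K.~Diethelm and S.~Hashemishahraki,
A stability testing algorithm for incommensurate fractional differential equation systems,
arXiv:2603.02269 (2026).

\bibitem{GD}
J.A.~Gallegos and M.A.~Duarte-Mermoud,
Robustness and convergence of fractional systems and their applications to adaptive systems,
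arXiv:1609.05544 (2016).

\bibitem{Matignon}
D.~Matignon,
Stability results for fractional differential equations with applications to control processing,
in \emph{Computational Engineering in Systems Applications}, Vol.~2, Lille, 1996, 963--968.

\bibitem{Miklavcic}
M.~Miklav\v{c}i\v{c},
A sharp condition for existence of an inertial manifold,
\emph{J. Dynam. Differential Equations} \textbf{3} (1991), 437--456.

\bibitem{Rudin}
W.~Rudin,
\emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{TB}
S.~Takeda and A.R.~Bergen,
Instability of feedback systems by orthogonal decomposition of $L_2$,
\emph{IEEE Trans. Automat. Control} \textbf{18} (1973), 631--636.

\bibitem{Willems}
J.C.~Willems,
Stability, instability, invertibility and causality,
\emph{SIAM J. Control} \textbf{7} (1969), 645--671.

\end{thebibliography}

\end{document}
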